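# A short proof of the Braverman–Minzer theorem on symmetric tiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Minzer proved that the least surface area of a permutation-symmetric body whose integer translates tile $\mathbb R^n$ is $\Theta(n/\sqrt{\log n})$. We give a short proof of both bounds. The lower bound follows from the divergence theorem for one explicit vector field. The upper bound follows from the coarea formula and the inequalities of Jensen and Cauchy–Schwarz.

## 1. Introduction

A *tile* is a set $D\subset\mathbb R^n$ whose translates by $\mathbb Z^n$ cover $\mathbb R^n$ and have pairwise disjoint interiors. It is *symmetric* if it is invariant under all permutations of the coordinates. We write $\operatorname{area}$ for $(n-1)$-dimensional Hausdorff measure. Logarithms are natural.

**Theorem.** *Let $n\ge 20$.*

*(a) Every symmetric tile $D\subset\mathbb R^n$ satisfies*
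$$\operatorname{area}(\partial D)\ \ge\ \frac{n}{40\sqrt{\log n}}.$$

*(b) There is a compact symmetric tile $D\subset\mathbb R^n$, of volume $1$ and with piecewise smooth boundary, such that*
$$\operatorname{area}(\partial D)\ \le\ \frac{23\,n}{\sqrt{\log n}}.$$

### Previous work

Without symmetry, the least surface area of a tile is $\Theta(\sqrt n)$. The lower bound is the isoperimetric inequality. The upper bound is due to Kindler, O'Donnell, Rao and Wigderson [KORW], building on Raz [R], and Alon and Klartag [AK] gave a short proof of it. For convex tiles, Naor and Regev [NR] obtained $n^{1/2+o(1)}$, and Novaga and Song [NS] recently obtained $O(\sqrt{n\log n})$.

The symmetric problem was solved by Braverman and Minzer [BM, Theorems 1.5 and 1.6]. They proved the theorem above with unspecified constants, for tiles with piecewise smooth boundary. Theirs is the only earlier proof I know of, and the only one cited in the account of related work in [NS].

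Their lower bound follows a pairwise energy along Gaussian needles. It uses a case analysis to bound the energy from below, estimates of its mean and variance, a total variation argument, and a formula from integral geometry.

Their upper bound cuts the circle $\mathbb R/\mathbb Z$ at one of $n^{1/3}$ candidate points, with a fallback rule when all candidates fail. It uses several rare-event estimates, second-order expansions, two technical inequalities proved in an appendix, and a separate passage from noise sensitivity to surface area.

### What is new

The contribution is a simpler proof, which replaces these steps by two observations.

1. **The smallest coordinate marks a barrier.** Inside a symmetric tile, $x_i-\min_j x_j$ is never a positive integer. The vector field that pushes coordinates towards these forbidden values is therefore continuous inside the tile. Its divergence is bounded below by counting the coordinates in an arc.

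2. **Averaging over all cuts removes every exceptional case.** If every point of the circle is a candidate cut, Jensen's inequality bounds the total weight of the cuts from below for *every* $x$. As a result, no single coordinate affects the total weight by more than a factor of $2$, and the area estimate reduces to a one-dimensional integral.

We also get explicit constants, and (a) needs no regularity assumption. We do not treat the companion results of [BM] on noise sensitivity and the odd cycle game.

Several ideas are borrowed. The swapping observation (1), the scale $(\log n)/n$, and the choice of a cut by a product weight come from [BM]. Building a tile from randomly shifted level sets comes from [KORW]. Combining the coarea formula with Cauchy–Schwarz is Cheeger's argument, which [AK] applied to tilings. No result of these papers is used.

### Tools

We use two textbook formulas; see [AFP, Chapters 2 and 3] or [EG, Chapters 3 and 5]. Write $\mathbb T^n=\mathbb R^n/\mathbb Z^n$.

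**Divergence theorem.** Let $\Omega\subset\mathbb R^n$ be open, with finite volume and $\operatorname{area}(\partial\Omega)<\infty$. Let $\Omega^{1/2}\subset\partial\Omega$ be the set of points at which $\Omega$ has Lebesgue density $1/2$. Then every Lipschitz vector field $W$ on $\mathbb R^n$ with $|W|\le1$ satisfies
$$\int_\Omega\operatorname{div}W\le\operatorname{area}(\Omega^{1/2}).$$
For bounded piecewise smooth $\Omega$ this is the classical theorem. The general form is due to De Giorgi and Federer [AFP, §3.5]. It is usually stated for $C^1_c$ fields, and extends to Lipschitz fields by mollifying and cutting off.

**Coarea formula.** If $f:\mathbb T^n\to[0,1]$ is Lipschitz and $g\ge0$ is Borel, then
$$\int_0^1\Big(\int_{\{f=\theta\}}g\;d\operatorname{area}\Big)\,d\theta=\int_{\mathbb T^n}g\,|\nabla f|.$$

## 2. The lower bound

Let $D$ be a symmetric tile with interior $U$. We may assume that $\operatorname{area}(\partial D)<\infty$. Then $\partial D$ has volume zero, so the translates of $U$ partition $\mathbb R^n$ up to a null set. Hence $U$ has volume $1$, and the coordinates of a uniformly random $x\in U$ are independent and uniform modulo $1$.

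For every $x\in U$ and all $i,j$,
$$x_i-x_j\notin\mathbb Z\setminus\{0\}.\tag{1}$$
Otherwise, swapping $x_i$ and $x_j$ would give a point of $U$ that differs from $x$ by a nonzero integer vector.

**The vector field.** Put $h=6(\log n)/(n-1)$, which is less than $1$ for $n\ge 20$. Let $m(x)=\min_jx_j$, and let $\operatorname{frac}$ denote the fractional part. On $U$ define $V=(V_1,\dots,V_n)$, $\rho$ and $W$ by
$$V_i(x)=\max\big(0,\ \operatorname{frac}(x_i-m(x))-(1-h)\big),\qquad \rho=\sqrt{h^2+|V|^2},\qquad W=\frac V\rho .$$
Thus $0\le V_i\le h$ and $|W|\le1$.

The continuous function $x_i-m(x)$ is nonnegative, and by (1) it never equals a positive integer on $U$. So on each connected component $\Omega$ of $U$, its integer part is a constant $k_i$. Replacing $\operatorname{frac}(x_i-m(x))$ by $x_i-m(x)-k_i$ shows that $W$ agrees on $\Omega$ with a Lipschitz field on $\mathbb R^n$ of norm at most $1$.

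Apply the divergence theorem to each component and sum. Each $\partial\Omega$ lies in $\partial D$, and at most two disjoint sets can have density $1/2$ at the same point. Therefore
$$\int_U\operatorname{div}W\le2\operatorname{area}(\partial D).\tag{2}$$

**Its divergence.** Let $N(x)$ be the number of indices $i$ with $V_i(x)>0$. Consider a point $x$ at which $W$ is differentiable, as almost every point is.

- If $V_i(x)=0$, then the nonnegative function $W_i$ has a minimum at $x$, so $\partial_iW_i(x)=0$.
- If $V_i(x)>0$, then $x_i>m(x)$, so a small change in $x_i$ does not change $m$. Hence $\partial_iV_i=1$ and $\partial_iV_j=0$ for $j\ne i$. Since $\rho^2\ge h^2+V_i^2\ge2V_i^2$, we get
$$\partial_iW_i=\frac1\rho\Big(1-\frac{V_i^2}{\rho^2}\Big)\ge\frac1{2\rho}.$$

When $N\ge1$ we have $\rho\le h\sqrt{1+N}\le h\sqrt{2N}$. So almost everywhere on $U$,
$$\operatorname{div}W\ \ge\ \frac N{2\rho}\ \ge\ \frac{\sqrt N}{3h}.\tag{3}$$

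**Counting.** Let $x$ be uniform in $U$. For each fixed $j$, the number $N_j$ of indices $i$ with $\operatorname{frac}(x_i-x_j)>1-h$ is binomial with parameters $n-1$ and $h$. By Markov's inequality,
$$\Pr[N_j\le\log n]\le n\,\mathbb E\,e^{-N_j}=n\big(1-(1-e^{-1})h\big)^{n-1}\le n\,e^{-(n-1)h/2}=n^{-2}.$$
Since $N(x)$ is always one of $N_1(x),\dots,N_n(x)$, we have $N>\log n$ with probability at least $1-1/n$. Now (2) and (3) give
$$\operatorname{area}(\partial D)\ \ge\ \Big(1-\frac1n\Big)\frac{\sqrt{\log n}}{6h}\ =\ \Big(1-\frac1n\Big)^2\frac n{36\sqrt{\log n}}\ \ge\ \frac n{40\sqrt{\log n}} .$$
This proves (a). ∎

## 3. The upper bound

In this section put $h=(\log n)/(8n)$ and
$$\varphi(t)=\min\big(1,\ \operatorname{dist}(t,\mathbb Z)^2/h^2\big).$$
Direct integration gives
$$\int_0^1\log\varphi=-4h,\qquad\int_0^1(1-\varphi)\le2h,\qquad\int_0^1\frac{(\varphi')^2}{\varphi}=\frac8h.\tag{4}$$
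Let $\mathbf 1=(1,\dots,1)$. For $d\in\{n-1,n\}$, define $\mathbb Z^d$-periodic functions
$$f_d(x)=\prod_{i=1}^d\varphi(x_i),\qquad F_d(x)=\int_0^1f_d(x-s\mathbf 1)\,ds,$$
and write $f=f_n$ and $F=F_n$. Think of $f(x-s\mathbf 1)$ as the weight of cutting the circle at $s$, and of $F(x)$ as the total weight of all cuts. These functions are symmetric and take values in $[0,1]$, and $F_d$ is invariant under the diagonal shifts $x\mapsto x-s\mathbf 1$.

**Lemma 1.** *The function $F$ is positive everywhere, and*
$$\int_{\mathbb T^n}\frac{|\nabla f|}{F}\le4\sqrt{n/h}.$$

*Proof.* By Jensen's inequality and (4), for every $x$,
$$F_d(x)\ \ge\ \exp\Big(\sum_{i=1}^d\int_0^1\log\varphi(x_i-s)\,ds\Big)\ =\ e^{-4hd}\ \ge\ n^{-1/2}\ \ge\ 4h .$$
The last inequality is $\log n\le2\sqrt n$. Write $x=(y,t)\in\mathbb T^{n-1}\times\mathbb T$. Since $f_{n-1}\le1$, this bound and (4) give
$$F(y,t)\ \ge\ F_{n-1}(y)-\int_0^1\big(1-\varphi(t-s)\big)\,ds\ \ge\ F_{n-1}(y)-2h\ \ge\ \tfrac12F_{n-1}(y).\tag{5}$$
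Substituting $x-s\mathbf 1$ for $x$ and averaging over $s$ shows that
$$\int_{\mathbb T^d}\frac{f_d}{F_d}=\int_{\mathbb T^d}\frac{F_d}{F_d}=1.\tag{6}$$
Note that $f>0$ almost everywhere. By Cauchy–Schwarz, (6) with $d=n$, and symmetry,
$$\Big(\int_{\mathbb T^n}\frac{|\nabla f|}F\Big)^2\le\int_{\mathbb T^n}\frac{|\nabla f|^2}{fF}=n\int_{\mathbb T^{n-1}}\int_0^1\frac{\varphi'(t)^2}{\varphi(t)}\cdot\frac{f_{n-1}(y)}{F(y,t)}\,dt\,dy .$$
By (5), (4) and (6) with $d=n-1$, the right side is at most
$$2n\int_0^1\frac{(\varphi')^2}{\varphi}\cdot\int_{\mathbb T^{n-1}}\frac{f_{n-1}}{F_{n-1}}=\frac{16n}h.\qquad∎$$

**Lemma 2.** *There is a bounded semialgebraic symmetric tile $D$ of volume $1$ with*
$$\operatorname{area}(\partial D)\le2\int_{\mathbb T^n}\frac{|\nabla f|}F .$$

*Proof.* **The tile.** Choose $(s_1,\theta_1),(s_2,\theta_2),\dots$ independently and uniformly in $(0,1)^2$. Put
$$A_k=\{x\in\mathbb R^n:f(x-s_k\mathbf 1)>\theta_k\},\qquad B_k=\bigcup_{l<k}A_l,\qquad Q_k=[s_k,s_k+1)^n,$$
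$$D_k=(A_k\setminus B_k)\cap Q_k,\qquad D=\bigcup_kD_k .$$
In words, each class modulo $\mathbb Z^n$ finds the first $A_k$ that contains it, and takes its representative in the cube $Q_k$.

For each $x$, the pairs $(s,\theta)$ with $f(x-s\mathbf 1)>\theta$ form an open subset of the square, of measure $F(x)>0$. Almost surely the chosen pairs are dense in the square. In that case the open periodic sets $A_k$ cover $\mathbb R^n$, and finitely many suffice because $\mathbb T^n$ is compact. So only finitely many $D_k$ are nonempty, and $D$ is bounded.

The set $D$ is semialgebraic because $f$ is piecewise polynomial. It contains exactly one point of each class modulo $\mathbb Z^n$, so it is a tile of volume $1$. It is symmetric because every $A_k$ and every $Q_k$ is symmetric.

**Its boundary.** Define the periodic sets
$$S_k=\{x:f(x-s_k\mathbf 1)=\theta_k\}\setminus B_k .$$
Let $x\in\partial D$. Then $x\in\partial D_k$ for some $k$, and by continuity
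$$f(x-s_k\mathbf 1)\ge\theta_k,\qquad f(x-s_l\mathbf 1)\le\theta_l\quad\text{for all }l<k .$$
Since $f(\,\cdot-s_k\mathbf 1)$ vanishes on $\partial Q_k$, the point $x$ is interior to $Q_k$. It is not interior to $D_k$, so one of these inequalities is an equality. If the first one is, then $x\in S_k\cap Q_k$. Otherwise $x\in D_k\subset D$, and $x\in S_l$ for some $l<k$. Hence
$$\partial D\subset\bigcup_k\big((S_k\cap Q_k)\cup(S_k\cap D)\big).$$
Both $Q_k$ and $D$ contain exactly one point of each class. So $S_k\cap Q_k$ and $S_k\cap D$ have the same area $a_k$, namely the area of $S_k$ viewed as a subset of $\mathbb T^n$. Thus $\operatorname{area}(\partial D)\le2\sum_ka_k$.

**Its expected area.** A fixed point $x$ lies outside $B_k$ with probability $(1-F(x))^{k-1}$, independently of $(s_k,\theta_k)$. By Fubini's theorem, the coarea formula and the diagonal invariance of $F$,
$$\begin{aligned}\mathbb E\,a_k&=\int_0^1\!\!\int_0^1\Big(\int_{\{x\in\mathbb T^n:\ f(x-s\mathbf 1)=\theta\}}(1-F)^{k-1}\,d\operatorname{area}\Big)\,d\theta\,ds\\&=\int_{\mathbb T^n}|\nabla f|\,(1-F)^{k-1}.\end{aligned}$$
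Summing the geometric series gives $\mathbb E\operatorname{area}(\partial D)\le2\int_{\mathbb T^n}|\nabla f|/F$. Some outcome therefore satisfies the stated bound. ∎

**Proof of (b).** By Lemmas 1 and 2, there is a bounded semialgebraic symmetric tile $D$ of volume $1$ with
$$\operatorname{area}(\partial D)\le8\sqrt{n/h}=8\sqrt8\,\frac n{\sqrt{\log n}}<\frac{23\,n}{\sqrt{\log n}}.$$
To make it compact, replace $D$ by the closure of its interior. This changes $D$ by a null set, keeps it symmetric and semialgebraic, and does not enlarge its boundary. The translates still have disjoint interiors, since they overlap in null sets. They still cover $\mathbb R^n$, since their union is closed and has full measure.

Finally, the boundary of a semialgebraic set is a finite union of smooth manifolds of dimension at most $n-1$ [BCR, Chapter 2]. So $\partial D$ is piecewise smooth. ∎
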